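# A short proof of the essentially chief series theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reid and Wesolek proved that every finite series of closed normal subgroups of a compactly generated locally compact group can be refined to a finite series whose factors are compact, discrete or chief. We prove this in less than a page, using one finite open cover and one maximal chain. The proof needs no structure theory of locally compact groups. Their bounds on the length of the series then follow by counting, and their finiteness theorem for families of normal subgroups follows in a few lines.

## 1. The theorem and earlier proofs

Throughout, $G$ is a compactly generated locally compact Hausdorff group, with identity component $G^\circ$. No countability assumption is made.

A *series* from $H$ to $L$, of *length* $l$, is a sequence $H=N_0\le\dots\le N_l=L$ of closed normal subgroups of $G$. A factor $B/A$ is *chief* if $A\ne B$ and no closed normal subgroup of $G$ lies strictly between $A$ and $B$. A series is *essentially chief* if each of its factors is compact, discrete or chief. We call a factor *large* if it is neither compact nor discrete.

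The quantitative part of the theorem involves two invariants.

* By the Gleason–Yamabe theorem, $G^\circ$ has a largest compact normal subgroup $R$ (its locally elliptic radical), and $G^\circ/R$ is a Lie group [CM, Lemma 2.2]. Put $\dim^\infty_{\mathbb R}(G)=\dim(G^\circ/R)$.
* A *Cayley–Abels graph* for $G$ is a connected graph of finite degree on which $G/G^\circ$ acts vertex-transitively with compact open vertex stabilizers. Loops and multiple edges are allowed. Such graphs exist [CH, Proposition 2.E.9], and $\deg(G)$ is their least degree.

**Theorem** (Reid–Wesolek [RW, Theorems 1.3 and 4.4]). *Let $\{1\}=G_0\le G_1\le\dots\le G_m=G$ be a series.*

**(a)** *There is an essentially chief series from $\{1\}$ to $G$ that has every $G_j$ as a term.*

**(b)** *If $G^\circ$ is one of the $G_j$, this series can be chosen to have length at most*
$$2m+2\dim^\infty_{\mathbb R}(G)+3\deg(G)$$
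*and at most $\dim^\infty_{\mathbb R}(G)+\deg(G)$ large factors.*

### Earlier proofs

The proof in [RW] builds the series by two separate constructions. Connected factors are handled with the Gleason–Yamabe solution of Hilbert's fifth problem and the structure of abelian and semisimple Lie groups. Totally disconnected factors are handled by induction on the degrees of quotients of a Cayley–Abels graph, with alternating choices of maximal and minimal subgroups. This second part develops an argument of Caprace and Monod [CM, Proposition 2.5], itself inspired by Burger and Mozes [BM]. It is also the method described in the survey [CW].

Reid [R] later generalized the decomposition to coset spaces. That argument again uses the theorems of van Dantzig and Gleason–Yamabe and an induction on a degree. I know of no earlier proof of (a) that avoids Hilbert's fifth problem.

### What is new

The proof of (a) in Section 2 treats all groups at once. It uses only compactness and Hausdorff's maximal principle. It involves no Lie groups, compact open subgroups, graphs or induction. It also bounds the length of the refinement for every initial series, whether or not that series contains $G^\circ$.

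Part (b) needs no second construction. In Section 3 we obtain it by shortening the series given by (a). The two existence results quoted above serve only to define the invariants. Beyond them, we use one elementary fact from Lie theory: closed subgroups of a Lie group are Lie groups, and if two nested ones have the same dimension, then the smaller is open in the larger.

Some ingredients have antecedents. Intersecting a chain of subgroups inside a compact set is the device of [CM, Proposition 2.5]. The word "thin" is adapted from [R], where Reid studies when $(L\cap U)H$ is a subgroup, for $U$ a subgroup, and interprets this in the Chabauty topology for totally disconnected groups. The point of our lemma is that a compact generating neighbourhood can take the place of the subgroup $U$.

## 2. Existence

For closed normal subgroups $H\le L$ of $G$, call the factor $L/H$ *thin* if there is a closed normal subgroup $K$ of $G$ with $H\le K\le L$, $K/H$ compact and $L/K$ discrete.

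Fix a compact symmetric neighbourhood $S$ of $1$ that generates $G$, and a compact neighbourhood $Q$ of $1$ with $QQ^{-1}\subseteq S$. The compact set $S^3=SSS$ is covered by the interiors $V_1,\dots,V_r$ of finitely many right translates $Q_1,\dots,Q_r$ of $Q$. Note that $Q_iQ_i^{-1}\subseteq S$.

**Lemma.** *Let $H\le L$ be closed normal subgroups of $G$. Suppose that $H$ meets $Q_i$ whenever $L$ meets $V_i$. Then $L/H$ is thin.*

*Proof.* Put $X=L\cap S$ and $K=XH=HX$. Any $x\in L\cap S^3$ lies in some $V_i$, so there is $h\in H\cap Q_i$, and then $xh^{-1}\in L\cap S=X$. Thus
$$L\cap S^3\subseteq K.$$
In particular $XX\subseteq K$, and $sXs^{-1}\subseteq K$ for all $s\in S$. Since $H$ is normal, it follows that $KK\subseteq K$ and $sKs^{-1}\subseteq K$. Also $K^{-1}=K$. As $S$ is a symmetric generating set, $K$ is a normal subgroup of $G$.

Since $X$ is compact, $K=XH$ is closed and $K/H$ is compact. Since $X$ is a neighbourhood of $1$ in $L$, the subgroup $K$ is open in $L$, so $L/K$ is discrete. ∎

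*Proof of (a).* Extend $\{G_0,\dots,G_m\}$ to a maximal chain $\mathcal C$ of closed normal subgroups of $G$. For each $i$ with $1\notin V_i$, define closed normal subgroups
$$A_i=\overline{\bigcup\{N\in\mathcal C: N\cap V_i=\emptyset\}},\qquad B_i=\bigcap\{N\in\mathcal C:N\cap V_i\neq\emptyset\}.$$
The first family contains $\{1\}$ and the second contains $G$. Since $\mathcal C$ is a chain, $A_i\le B_i$. We note three facts.

1. *$A_i$ misses $V_i$*, because $V_i$ is open.
2. *$B_i$ meets $Q_i$*, because $B_i\cap Q_i$ is the intersection of a chain of nonempty compact sets.
3. *$A_i,B_i\in\mathcal C$, and $B_i/A_i$ is trivial or chief.* Indeed, every member of $\mathcal C$ lies in $A_i$ or contains $B_i$. So a closed normal subgroup $N$ with $A_i\le N\le B_i$ is comparable with every member of $\mathcal C$. By maximality $N\in\mathcal C$, and hence $N=A_i$ or $N=B_i$.

The groups $G_j$, $A_i$ and $B_i$ therefore form a finite subchain of $\mathcal C$. Let $H<L$ be consecutive members of this subchain, and suppose that $L/H$ is not thin. By the Lemma, there is an $i$ such that $L$ meets $V_i$ and $H$ misses $Q_i$. Then $1\notin V_i$ and
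$$H\le A_i\le B_i\le L.$$
By facts 1 and 2, $A_i\ne L$ and $B_i\ne H$. Since $H$ and $L$ are consecutive, $H=A_i$ and $L=B_i$. So $L/H$ is chief by fact 3.

Thus every factor of the finite subchain is chief or thin. Splitting each thin factor into a compact and a discrete factor gives the required series. ∎

The series just constructed has length at most $2m+4r$ and at most $r$ large factors. The number $r$ does not depend on the initial series.

## 3. The bounds

We use the following consequence of (a).

**Shortening.** Let $H\le L$ be closed normal subgroups of $G$. Let $f$ be a monotone integer-valued function on the closed normal subgroups between them, and put $e=|f(L)-f(H)|$. By (a), there is an essentially chief series from $H$ to $L$. The value of $f$ changes across at most $e$ of its factors. Keep these factors, and merge each run of the others into a single factor. The resulting series consists of

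* at most $e$ factors that are compact, discrete or chief, and
* at most $e+1$ factors $B/A$ with $f(A)=f(B)$, which we call *level*.

*Proof of (b).* Let $G^\circ=G_k$. We refine each step $H=G_{j-1}\le L=G_j$ separately.

**Steps with $j\le k$.** The compact group $R$ is characteristic in $G^\circ$, so it is normal in $G$. For a closed normal subgroup $N$ of $G$ contained in $G^\circ$, let $f(N)$ be the dimension of the closed subgroup $NR/R$ of $G^\circ/R$. Put $e_j=f(L)-f(H)$.

The subgroup $H'=H(L\cap R)$ is closed and normal in $G$, the factor $H'/H$ is compact, and $f(H')=f(H)$. Apply shortening to $H'\le L$.

Every level factor $B/A$ is discrete. Indeed, $AR/R$ is open in $BR/R$, since the dimensions agree. Its preimage $B\cap AR=A(B\cap R)$ is therefore open in $B$. This preimage equals $A$, because $B\cap R\le H'\le A$.

Including $H'/H$, we obtain an essentially chief series from $H$ to $L$ of length at most $2e_j+2$, with at most $e_j$ large factors. Moreover,
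$$\sum_{j\le k}e_j=\dim^\infty_{\mathbb R}(G).$$

**Steps with $j>k$.** Here we may work in $G/G^\circ$, so assume $G^\circ=\{1\}$. Take a Cayley–Abels graph of degree $\deg(G)$ and a vertex $v$, with stabilizer $U$ and set of neighbours $W$. Let $f(N)$ be the number of orbits of $N\cap U$ on $W$. This function is non-increasing, with values between $0$ and $\deg(G)$. Put $e_j=f(H)-f(L)$ and apply shortening to $H\le L$.

Every level factor $B/A$ is thin. This is the idea behind [RW, Lemma 3.2], and here is a direct proof. The subgroup $K=(B\cap U)A$ is open in $B$, hence closed, and $K/A$ is compact. It remains to show that $K$ is normal in $G$.

Since the graph is connected and the action is vertex-transitive, the elements $g$ with $gv\in W\cup\{v\}$ form a symmetric generating set of $G$. Take such a $g$, and let $x\in B\cap U$. As $f(A)=f(B)$, the groups $A\cap U\le B\cap U$ have the same orbits on $W\cup\{v\}$. So $xgv=agv$ for some $a\in A\cap U$, and
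$$g^{-1}xg=(g^{-1}ag)(g^{-1}a^{-1}xg)\in A(B\cap U)=K.$$
Thus $g^{-1}Kg\subseteq K$, and $K$ is normal.

Splitting each level factor in two, we obtain an essentially chief series from $H$ to $L$ of length at most $e_j+2(e_j+1)=3e_j+2$, with at most $e_j$ large factors. Moreover,
$$\sum_{j>k}e_j\le\deg(G).$$

Concatenating the $m$ series and adding the estimates gives both bounds. ∎

## 4. The finiteness theorem

The Lemma also gives the finiteness theorem [RW, Theorem 3.3], whose original proof uses both Cayley–Abels graphs and the Gleason–Yamabe theorem.

**Corollary** (Reid–Wesolek). *Let $\mathcal F$ be a nonempty family of closed normal subgroups of $G$.*

1. *If $\mathcal F$ is directed downwards and $H=\bigcap\mathcal F$, then $N/H$ is thin for some $N\in\mathcal F$.*
2. *If $\mathcal F$ is directed upwards and $L=\overline{\bigcup\mathcal F}$, then $L/N$ is thin for some $N\in\mathcal F$.*

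*Proof.* (1) If $H$ misses $Q_i$, then by compactness some member of $\mathcal F$ misses $Q_i$. There are finitely many indices, so a single $N\in\mathcal F$ misses every such $Q_i$. The Lemma applies to $H\le N$.

(2) If $L$ meets the open set $V_i$, then some member of $\mathcal F$ meets $V_i$. So a single $N\in\mathcal F$ meets every such $V_i$. The Lemma applies to $N\le L$. ∎

## References

[BM] M. Burger and S. Mozes, *Groups acting on trees: from local to global structure*, Publ. Math. IHÉS 92 (2000), 113–150.

[CM] P.-E. Caprace and N. Monod, *Decomposing locally compact groups into simple pieces*, Math. Proc. Cambridge Philos. Soc. 150 (2011), 97–128; corrigendum, 164 (2018), 381–384. arXiv:0811.4101.

[CW] P.-E. Caprace and G. A. Willis, *A totally disconnected invitation to locally compact groups*, Proceedings of the ICM 2022, EMS Press. arXiv:2110.05991.

[CH] Y. Cornulier and P. de la Harpe, *Metric geometry of locally compact groups*, EMS Tracts in Mathematics 25, 2016.

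[R] C. D. Reid, *Decomposition of locally compact coset spaces*, arXiv:2106.15180.

[RW] C. D. Reid and P. R. Wesolek, *The essentially chief series of a compactly generated locally compact group*, Math. Ann. 370 (2018), 841–861. arXiv:1509.06593.
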